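\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bR}{\mathbb R}

\begin{document}

\title{Volume estimates for non-tame Morse-Smale flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58A25, 49Q15; Secondary 37D15.}

\begin{abstract}
Cibotaru and Pereira proved a homotopy formula for the flow-out of a section of a fiber
bundle under a vertical Morse-Smale flow, with no tameness condition, by resolving the
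closure of the flow-out with manifolds with corners. We give a short proof which
constructs no resolution and estimates only first derivatives of the flow. Both the
finiteness of the mass and the formula for the boundary come from one weighted volume
estimate, proved by induction on the dimension of the unstable manifolds. The proof also
gives an exponential rate of convergence and applies to quasi-gradient flows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Inclination Lemma of Palis \cite{Pa} describes what a gradient flow does to a small
disk transverse to the stable manifold of a critical point. A piece of the disk is
stretched along the unstable manifold and approaches it in the $C^1$ sense. The lemma is
silent about the rest of the disk, which goes on to pass near other critical points and is
stretched again by each of them. In order to integrate differential forms over the moving
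disk, or over the set that it sweeps out, one has to control this remainder too.

Harvey and Lawson \cite{HL} did so for \emph{tame} Morse-Smale flows, those for which the
metric is Euclidean in Morse coordinates around each critical point. They showed that the
graph of the flow has finite volume and gives a homotopy of currents between the diagonal
and $\sum_pU_p\times S_p$. Latschev \cite{La} treated Morse-Bott functions and Cibotaru
\cite{Ci} sections of fiber bundles. Minervini \cite{M} removed tameness from the theorem
of Harvey and Lawson by means of Shilnikov's boundary value problem \cite{Sh}. Building on
these works, Cibotaru and Pereira \cite{CP} obtained the following result, apart from its
last sentence.

\begin{theorem}\label{main}
Let $\pi:P\to B$ be a fiber bundle with compact fiber over an oriented manifold of
dimension $n$, and let $\Phi$ be the flow of a horizontally constant Morse-Smale vertical
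vector field $X$. Denote by $S(F)$ and $U(F)$ the stable and unstable manifolds of a
critical manifold $F$. Given a section $s$ transverse to every $S(F)$, put
\[
\xi(t,b)=\xi_t(b):=(\Phi_t(s(b)),s(b))\in P\times_BP .
\]
Then $T=\xi_*([0,\infty)\times B)$ is a rectifiable current of dimension $n+1$. Its mass
is locally finite, and finite when $B$ is compact. The manifolds
$U(F)\times_Fs(s^{-1}(S(F)))$ have locally finite volume, and
\begin{equation}\label{formula}
dT=\sum_FU(F)\times_Fs(s^{-1}(S(F)))-(\xi_0)_*(B).
\end{equation}
Over each compact subset of $B$, the mass of $\xi_*([t,\infty)\times B)$ decays
exponentially in $t$.
\end{theorem}

The hypothesis on $X$ means that $P$ has local trivializations $M\times B_0$ in which
$X=(\grad f,0)$, for a Morse function $f$ and a metric on $M$ satisfying Smale's
transversality condition. Manifolds have no boundary, and $dT(\omega):=T(d\omega)$.
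Orientations are specified in Section \ref{sec.formula}.

The proof in \cite{CP} parametrizes the closure of the flow-out by manifolds with corners,
one critical level after another. It starts from Minervini's local resolution, which rests
on estimates for derivatives of all orders, and it carries properness, injectivity and
transversality on all strata through the induction. We replace this construction by an
inequality. Let $\Lambda_p$ be the sum of the positive eigenvalues of the Hessian at a
critical point $p$. A trajectory which spends time $\tau$ near $p$ multiplies volumes of
any dimension by at most $Ce^{\Lambda_p\tau}$. On a transverse disk, the points whose
trajectories do this have measure at most $Ce^{-\Lambda_p\tau}$. The two factors cancel,
and Proposition \ref{weighted} says that the cancellation survives any number of passages.
Two observations then finish the proof.
\begin{itemize}
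\item A trajectory of duration $t$ has a point where $|X|\le Ce^{-ct}$. Since $X$ is
tangent to the flow-out, the mass of $T$ gains this factor and is finite.
\item For $k$-dimensional volumes the first factor is exponentially smaller unless
$\dim U_p=k$. Hence only trajectories which spend nearly all their time at one such point
contribute to $dT$, and the Inclination Lemma describes them.
\end{itemize}
Unlike a resolution, this argument gives no description of the closure of the flow-out.
Theorem \ref{main} does not require one.

Several ingredients have earlier sources. The estimates of Section \ref{sec.local} are
first order versions of those of Palis and Shilnikov, and the parametrization by
boundary data is the one used in \cite{M}. Bounding the measure of the points that stay
near a hyperbolic set by the inverse of the unstable Jacobian is the idea of the
Bowen-Ruelle Volume Lemma \cite{BR}. For Morse-Smale systems, Wisniewski \cite{W} bounded
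the rate of approach to the sinks in terms of these Jacobians. Passing from finite volume
to a homotopy formula is the method of \cite{HL}. Exponential convergence of forms as
currents was proved with microlocal tools by Dang and Rivi\`ere \cite{DR} under a
linearization hypothesis; see also Meddane \cite{Me}, and \cite{CDGRT} for estimates in
weighted Lebesgue spaces on surfaces. None of these results is assumed here. From dynamics
we take only the Stable Manifold Theorem and the convergence of gradient trajectories to
critical points \cite{PM}.

Section \ref{sec.local} studies trajectories near the critical points. Section
\ref{sec.formula} reduces Theorem \ref{main} to a statement in a trivialization. The
weighted estimate is proved in Section \ref{sec.weighted} and applied in Section
\ref{sec.proof}.

\section{Trajectories near the critical points}\label{sec.local}

Let $M$ be a compact Riemannian manifold of dimension $m$, let $X=\grad f$ be a
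Morse-Smale gradient on $M$ and let $\psi$ be its flow. For a critical point $p$ with
stable and unstable manifolds $S_p$ and $U_p$, put $u(p):=\dim U_p$. Let $\Crit_k$ be the
set of critical points with $u(p)=k$. The letters $C,c$ denote positive constants which
may change from line to line. If $U_p\cap S_q$ contains a nonconstant trajectory, then its
dimension $u(p)-u(q)$ is positive. Thus
\begin{equation}\label{smale}
U_p\setminus\{p\}\subset\bigcup_{u(q)<u(p)}S_q .
\end{equation}

Fix $p$ and write $u=u(p)$. By the Stable Manifold Theorem there are smooth coordinates
$z=(x,y)\in\bR^{m-u}\times\bR^u$, centered and orthonormal at $p$, in which $\{y=0\}$ and
$\{x=0\}$ are neighborhoods of $p$ in $S_p$ and in $U_p$. Write $X=(X^-,X^+)$. Then
$X^-(0,y)=0$ and $X^+(x,0)=0$. At the origin $\partial_xX^-$ is negative definite, and
$\partial_yX^+$ is positive definite with trace $\Lambda_p$. So there is $\lambda>0$ such
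that, for all small $\rho$, the inequalities
\begin{equation}\label{cube}
\begin{aligned}
\langle\partial_xX^-v,v\rangle&\le-2\lambda|v|^2,&\qquad
\|\partial_yX^-\|&\le\tfrac{\lambda}{2\rho}|x|,\\
\langle\partial_yX^+v,v\rangle&\ge2\lambda|v|^2,&
\|\partial_xX^+\|&\le\tfrac{\lambda}{2\rho}|y|
\end{aligned}
\end{equation}
hold on the closure of the cube $Q=Q_p:=\{|x|<\rho,\ |y|<\rho\}$. We take the same
$\lambda$ and $\rho$ for all $p$, with the closed cubes disjoint. Let $D_\delta$ be the
open ball of radius $\delta$ in $\bR^u$ and let $D:=D_\rho$.

\begin{lemma}\label{linear}
Let $z(r)=(x(r),y(r))$, $0\le r\le t$, be a trajectory in $\overline Q$ and let
$(v^-(r),v^+(r))$ solve the linearized equation along it. Then
\begin{gather}
|x(r)|\le e^{-2\lambda r}|x(0)|,\qquad |y(r)|\le e^{-2\lambda(t-r)}|y(t)|,\label{c0}\\
|v^-(t)|+|v^+(0)|\le2e^{-\lambda t}\bigl(|v^-(0)|+|v^+(t)|\bigr).\label{c1}
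\end{gather}
In particular $\int_0^t|z(r)|\,dr\le\rho/\lambda$, and a trajectory can leave $Q$ only
through $\{|y|=\rho\}$.
\end{lemma}

\begin{proof}
Integrating \eqref{cube} along segments gives $\langle X^-,x\rangle\le-2\lambda|x|^2$ and
$\langle X^+,y\rangle\ge2\lambda|y|^2$, whence \eqref{c0}. Let
$\mu^\pm:=\max_{[0,t]}|v^\pm|$. We have $\dot v^-=\partial_xX^-v^-+\partial_yX^-v^+$, and
$\|\partial_yX^-\|\le\frac\lambda2e^{-2\lambda r}$ at time $r$. By variation of constants,
\[
|v^-(r)|\le e^{-2\lambda r}\bigl(|v^-(0)|+\tfrac12\lambda r\mu^+\bigr)
\le e^{-\lambda r}\bigl(|v^-(0)|+\tfrac12\mu^+\bigr).
\]
Reversing time, $|v^+(r)|\le e^{-\lambda(t-r)}(|v^+(t)|+\frac12\mu^-)$. Taking maxima and
adding, we get $\frac12(\mu^-+\mu^+)\le|v^-(0)|+|v^+(t)|$. Now add the first inequality
at $r=t$ to the second at $r=0$.
\end{proof}

Suppose that a $C^1$ map $g$ into $M$ is transverse to $S_p$ and that
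$g(b_0)\in Q\cap\{y=0\}$. Then $y\circ g$ is a submersion at $b_0$, so it can be completed
to a chart $(y\circ g,a)$ centered at $b_0$. After shrinking the chart, $g$ takes the form
\begin{equation}\label{graph}
G:D_\delta\times A\to Q,\qquad G(y,a)=(\gamma(y,a),y),\qquad\|d\gamma\|\le\kappa,
\end{equation}
where $A$ is an open Euclidean ball, possibly a point. We call this a \emph{graph chart}.
The next statement is the Inclination Lemma together with a bound on a Jacobian.

\begin{prop}\label{incl}
Let $G$ be as in \eqref{graph}, and let $E_t\subset D_\delta\times A$ be the open set of
points $(y,a)$ such that $\psi_rG(y,a)\in Q$ for all $r\in[0,t]$. There are $t_0$ and $C$,
depending on $G$ only through $\kappa$ and $\delta$, such that for $t\ge t_0$ the set
$E_t$ is the image of a $C^1$ embedding $(\eta,a)\mapsto(y_t(\eta,a),a)$ of $D\times A$
with
\begin{gather*}
\psi_tG(y_t(\eta,a),a)=(x_t(\eta,a),\eta),\\
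\|x_t\|_{C^1}+\|y_t\|_{C^1}\le Ce^{-\lambda t},\qquad
0<\det\partial_\eta y_t\le Ce^{-\Lambda_pt}.
\end{gather*}
\end{prop}

\begin{proof}
Choose $t_0$ with $4\kappa e^{-\lambda t_0}\le1$ and $\rho e^{-2\lambda t_0}<\delta$.
Define $\Psi:E_t\to D\times A$ by $\Psi(y,a)=(\eta,a)$, where $\eta$ is the $y$-coordinate
of $\psi_tG(y,a)$. A tangent vector $(\dot y,\dot a)$ determines a solution of the
linearized equation with $v^+(0)=\dot y$ and $|v^-(0)|\le\kappa(|\dot y|+|\dot a|)$.
Absorbing the term $\kappa|\dot y|$ in \eqref{c1}, we obtain
\begin{equation}\label{absorb}
|v^-(t)|+|\dot y|\le4e^{-\lambda t}\bigl(\kappa|\dot a|+|v^+(t)|\bigr).
\end{equation}
Hence $\Psi$ is a local diffeomorphism. It is also proper. Indeed, if
$\Psi(y_i,a_i)\to(\eta,a)\in D\times A$, then by \eqref{c0} a subsequence of $y_i$
converges to some $y\in D_\delta$. The trajectory of $G(y,a)$ stays in $\overline Q$
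during $[0,t]$, hence in $Q$ by \eqref{c0}. So $\Psi$ is a covering map. The only preimage
of $(0,a)$ is $(0,a)$, so $\Psi$ is a diffeomorphism. Its inverse is the required
embedding, and the $C^1$ bounds are \eqref{c0} and \eqref{absorb}.

Fix $(y,a)\in E_t$ and let $Z(r)$ and $Y(r)$ be the derivatives with respect to $y$ of the
two components of $\psi_rG(y,a)$. For $r\in[t_0,t]$, inequality \eqref{absorb} at time $r$
with $\dot a=0$ gives $\|Y^{-1}\|\le4$ and $\|ZY^{-1}\|\le4$. Therefore
\[
\frac{d}{dr}\log|\det Y|=\tr\bigl(\partial_yX^++\partial_xX^+ZY^{-1}\bigr)
=\Lambda_p+O(|z(r)|).
\]
The error has bounded integral, so $|\det Y(t)|\ge ce^{\Lambda_pt}$. At $y=0$ we have
$\dot Y=\partial_yX^+Y$ and $Y(0)=I$, so $\det Y(t)>0$ there, and hence on the connected
set $E_t$. Finally, $\partial_\eta y_t=Y(t)^{-1}$.
\end{proof}

The following is a form of the usual argument with broken trajectories.

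\begin{lemma}\label{noreturn}
For every neighborhood $O$ of $\Crit_k$ there is an open neighborhood $V$ of $\Crit_k$
such that every trajectory segment with both ends in $V$ lies in $O$.
\end{lemma}

\begin{proof}
Write $p\rightsquigarrow q$ if there is a sequence of segments, each of which leaves
$Q_p$, whose initial points tend to $p$ and whose final points tend to $q$. Taking $\rho$
so small that $Q_p\subset O$ for $p\in\Crit_k$, we see that it suffices to show that
$p\rightsquigarrow q$ implies $u(q)<u(p)$. We use induction on $u(p)$. If $u(p)=0$, no
trajectory leaves $Q_p$.

By \eqref{c0}, a subsequence of the points of first exit from $Q_p$ converges to a point
$z\in U_p\setminus\{p\}$. By \eqref{smale}, $z\in S_{p'}$ with $u(p')<u(p)$. If $p'=q$ we
are done. Suppose $p'\ne q$. The time remaining after the exit tends to infinity, because
$q$ is not on the trajectory of $z$. So the segments pass through points tending to $p'$,
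and afterwards they leave $Q_{p'}$ in order to approach $q$. Thus $p'\rightsquigarrow q$
and $u(q)<u(p')$.
\end{proof}

\begin{corollary}\label{slow}
There are $C,c>0$ such that $\min_{0\le r\le t}|X(\psi_rz)|\le Ce^{-ct}$ for all $z\in M$
and $t\ge0$.
\end{corollary}

\begin{proof}
Let $V_k$ be given by Lemma \ref{noreturn} for $O=\bigcup_{p\in\Crit_k}Q_p$. Outside
$V_0\cup\dots\cup V_m$ the function $Xf$ has a positive lower bound, so the total time
that a trajectory spends there is at most a constant $C_0$. For $t>C_0$, a segment of
duration $t$ therefore spends time at least $\tau:=(t-C_0)/(m+1)$ in some $V_k$. Between
its first and last visits to $V_k$ it stays in one cube $Q_p$. At the middle of this time
interval, \eqref{c0} gives $|x|,|y|\le\rho e^{-\lambda\tau}$, and so
$|X|\le Ce^{-\lambda\tau}$.
\end{proof}

\section{The homotopy formula in a trivialization}\label{sec.formula}

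The map $v\mapsto(v,s(\pi(v)))$ is a proper embedding of $P$ into $P\times_BP$, and all
the currents in Theorem \ref{main} are images of currents in $P$ under this map. The
theorem is also local in $B$. We may therefore assume that $B$ is open in $\bR^n$, that
$P=M\times B$ with flow $(\psi_t(z),b)$, and that $s(b)=(g(b),b)$ with $g:B\to M$
transverse to every $S_p$. In this picture $\xi$ becomes
\[
\sigma(t,b)=\sigma_t(b):=(\psi_tg(b),b),
\]
and the sum in \eqref{formula} becomes the sum over all critical points of the
$n$-dimensional manifolds
\[
\Sigma_p:=U_p\times g^{-1}(S_p).
\]

An orientation of $U_p$ orients the normal space $T_pU_p$ of $S_p$ at $p$. It thus
co-orients the contractible manifold $S_p$, and so also $g^{-1}(S_p)$. We orient
$g^{-1}(S_p)$ by putting the normal directions first, and we orient $\Sigma_p$ as a
product. Reversing the orientation of $U_p$ reverses both factors. So the orientation of
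$\Sigma_p$ involves no choice and is the same in all trivializations.

\begin{theorem}\label{local}
Let $K\subset B$ be compact.
\begin{itemize}
\item[(a)] The $(n+1)$-dimensional Jacobian $J\sigma$ satisfies
$\int_KJ\sigma(t,b)\,db\le Ce^{-ct}$ for $t\ge0$.
\item[(b)] Each $\Sigma_p$ has finite volume over $K$, and for every smooth $n$-form
$\omega$ supported in $M\times K$,
\[
\lim_{t\to\infty}\int_B\sigma_t^*\omega=\sum_p\int_{\Sigma_p}\omega .
\]
\end{itemize}
\end{theorem}

This implies Theorem \ref{main}. Indeed, the currents $T_t:=\sigma_*([0,t]\times B)$ are
locally rectifiable, and by (a) they converge to $T$ locally in mass, at an exponential
rate. So $T$ is locally rectifiable, with finite mass over compact sets. By Stokes'
Theorem $dT_t=(\sigma_t)_*(B)-(\sigma_0)_*(B)$, and letting $t\to\infty$ with the help of
(b) gives \eqref{formula}.

\begin{remark}
The current $T$ is integration over the set $\xi([0,\infty)\times B)$ with multiplicity
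one. For $\xi$ is an injective immersion where $X(s(b))\ne0$, while the remaining points
have zero Jacobian and are mapped into the $n$-dimensional manifold $\xi_0(B)$.
\end{remark}

\section{The weighted volume estimate}\label{sec.weighted}

\begin{prop}\label{weighted}
Let $k\ge0$ and let $w:M\to\bR$ be a Lipschitz function such that $w(p)\le\Lambda_p$ at
every critical point, with strict inequality when $u(p)\ne k$. Put
\[
W_t(z):=\exp\int_0^tw(\psi_rz)\,dr .
\]
Let $B\subset\bR^n$ be open and let $g:B\to M$ be a $C^1$ map transverse to all the stable
manifolds. Then for every compact $K\subset B$,
\[
\sup_{t\ge0}\int_KW_t(g(b))\,db<\infty .
\]
\end{prop}

\begin{proof}
Fix $\alpha>0$ such that $\Lambda_p-w(p)\ge2\alpha$ whenever $u(p)\ne k$. Put
$\theta_j(t):=e^{-\alpha t}$ for $j<k$ and $\theta_j(t):=1$ for $j\ge k$. We prove the
following statement by induction on $j$, for all $n$, $B$, $g$ and $K$ at once.

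\smallskip
\noindent$(H_j)$ \emph{If $g(K)\subset\bigcup_{u(p)\le j}S_p$, then there are $C$ and a
neighborhood of $g$ in the topology of $C^1$ convergence on compact sets such that
$\int_KW_t(g'(b))\,db\le C\theta_j(t)$ for all $t\ge0$ and all $g'$ in this neighborhood.}
\smallskip

The statement $(H_{-1})$ is empty, and $(H_m)$ implies the proposition. Assume $(H_i)$ for
all $i<j$. Let $b_0\in K$ and $g(b_0)\in S_p$, with $u:=u(p)\le j$. Since $K$ is compact
and $\theta_u\le\theta_j$, it is enough to bound the integral over some neighborhood of
$b_0$ by $C\theta_u(t)$, for all $g'$ near $g$.

\smallskip
\textbf{Step 1: one graph.} \emph{Given $\kappa$ and $\delta$, there are
$\delta_1\in(0,\delta]$ and $C$ such that every $C^1$ map $\gamma:D_\delta\to\{|x|<\rho\}$
with $\|d\gamma\|\le\kappa$ satisfies}
\begin{equation}\label{onegraph}
\int_{D_{\delta_1}}W_t(\gamma(y),y)\,dy\le C\theta_u(t),\qquad t\ge0 .
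\end{equation}

We use Proposition \ref{incl} with $A$ a point. Since $|X^+|\le C|y|$ on $Q$, there is
$\Gamma>1$ such that $|y|$ grows by a factor of at most $\Gamma$ per unit of time in $Q$.
Consider the compact shell
\[
\Omega:=\{\eta\in D:\ \rho/(2\Gamma)\le|\eta|\le\rho/2\}.
\]
The map $\eta\mapsto(0,\eta)$ parametrizes an open part of $U_p$, so it is transverse to
all the stable manifolds. By \eqref{smale}, $(H_{u-1})$ applies to this map and to the
compact set $\Omega$. Since $\|x_i\|_{C^1}\le Ce^{-\lambda i}$, there are $t_1\ge t_0$ and
$C$, independent of $\gamma$, such that
\begin{equation}\label{shell}
\int_\Omega W_t(x_i(\eta),\eta)\,d\eta\le C\theta_{u-1}(t),\qquad i\ge t_1,\ t\ge0 .
\end{equation}

Put $\delta_1:=\min\{\delta,\rho/(2\Gamma^{t_1+1})\}$. For $y\in D_{\delta_1}$, let $i(y)$
be the first integer time at which the $y$-coordinate of the trajectory of
$(\gamma(y),y)$ has norm at least $\rho/(2\Gamma)$, with $i(0):=\infty$. Then $i(y)>t_1$,
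the trajectory stays in $Q$ up to time $i(y)$, and its $y$-coordinate at that time lies in
$\Omega$.

Let $\varepsilon:=\Lambda_p-w(p)$. Since $w$ is Lipschitz, Lemma \ref{linear} gives
$W_r(z)\le Ce^{w(p)r}$ whenever the trajectory of $z$ stays in $Q$ during $[0,r]$. Assume
$t\ge t_1$, as \eqref{onegraph} is trivial for bounded $t$. The set $\{i(y)>t\}$ lies in
$E_t=y_t(D)$, which has measure at most $Ce^{-\Lambda_pt}$. So it contributes at most
$Ce^{-\varepsilon t}$ to \eqref{onegraph}. On the set $\{i(y)=i\}$ with $i\le t$, we write
$W_t=W_i\cdot(W_{t-i}\circ\psi_i)$ and substitute $y=y_i(\eta)$, $\eta\in\Omega$. The
Jacobian of the substitution is at most $Ce^{-\Lambda_pi}$, so \eqref{shell} gives
\[
\int_{D_{\delta_1}}W_t(\gamma(y),y)\,dy\le
Ce^{-\varepsilon t}+C\sum_{0\le i\le t}e^{-\varepsilon i}\,\theta_{u-1}(t-i).
\]
If $u<k$, then $\varepsilon\ge2\alpha$ and the right hand side is at most
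$Ce^{-\alpha t}$. If $u=k$, it is bounded because $\varepsilon\ge0$ and $\theta_{u-1}$
decays exponentially. If $u>k$, it is bounded because $\varepsilon\ge2\alpha$. This proves
\eqref{onegraph}.

\smallskip
\textbf{Step 2: slicing into graphs.} For fixed $R\ge0$, the ratio of $W_t$ and
$W_t\circ\psi_R$ lies between $e^{\pm2R\max|w|}$. Replacing $g$ and $g'$ by $\psi_Rg$ and
$\psi_Rg'$, we may thus assume that $g(b_0)\in Q\cap\{y=0\}$. Take a graph chart
$(y\circ g,a)$ at $b_0$. If $g'$ is $C^1$-close to $g$, then $(y\circ g',a)$ is
$C^1$-close to this chart near $b_0$. By the Inverse Function Theorem it restricts to a
chart in which $g'$ has the form \eqref{graph}, with a smaller domain $D_\delta\times A$
and a bound $\kappa$ that do not depend on $g'$. Let $\delta_1$ be given by Step 1. For
all $g'$ close enough to $g$, these charts map one fixed neighborhood of $b_0$ into
$D_{\delta_1}\times A$, with Jacobians uniformly bounded away from zero. Apply
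\eqref{onegraph} to each slice $\gamma(\cdot,a)$ and integrate over $a\in A$.
\end{proof}

\section{The mass and the boundary of the flow-out}\label{sec.proof}

For $0\le k\le m$, let $h_k(z)$ be the largest trace of the Hessian of $f$ on a $k$-plane
in $T_zM$, that is, the sum of its $k$ largest eigenvalues. Put $h:=\max_kh_k$. These
functions are Lipschitz, and at a critical point
\[
h_k(p)\le h(p)=\Lambda_p,\qquad\text{with equality only for }k=u(p).
\]
Let $v$ be a nonzero simple $k$-vector at $z$. The derivative of $\log|d\psi_t(v)|$ is the
trace of the Hessian on the plane of $d\psi_t(v)$. Therefore
\begin{equation}\label{stretch}
|d\psi_t(v)|\le|v|\exp\int_0^th_k(\psi_rz)\,dr .
\end{equation}

\begin{proof}[Proof of Theorem \ref{local} (a)]
Let $b\in K$ and $z=g(b)$. For $I\subset\{1,\dots,n\}$ put
$v_I:=\bigwedge_{i\in I}\partial_ig(b)$. Expanding
$\partial_t\sigma\wedge\partial_1\sigma\wedge\dots\wedge\partial_n\sigma$ gives
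$J\sigma(t,b)\le\sum_I|d\psi_t(X(z)\wedge v_I)|$. Since $X$ is invariant under its flow,
we have for every $r\in[0,t]$
\[
d\psi_t(X(z)\wedge v_I)=d\psi_{t-r}\bigl(X(\psi_rz)\wedge d\psi_r(v_I)\bigr).
\]
Apply \eqref{stretch} on $[0,r]$ and on $[r,t]$, and choose $r$ as in Corollary
\ref{slow}. This gives
\[
J\sigma(t,b)\le Ce^{-ct}\exp\int_0^th(\psi_rz)\,dr=Ce^{-ct/2}\,W_t(g(b)),
\]
where $W_t$ is formed with $w:=h-c/2$. As $w(p)<\Lambda_p$ for all $p$, Proposition
\ref{weighted} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} (b)]
By linearity we may assume that $\omega$ has degree $k$ along $M$ and degree $n-k$ along
$B$. Then $\omega$ vanishes on $\Sigma_p$ unless $p\in\Crit_k$. By \eqref{stretch}, the
density $|\sigma_t^*\omega|$ satisfies
\begin{equation}\label{density}
|\sigma_t^*\omega|\le C\exp\Bigl(\int_0^th_k(\psi_rg(b))\,dr\Bigr)\,db .
\end{equation}

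\smallskip
\textbf{Step 1: the negligible trajectories.} Let $Q^k:=\bigcup_{p\in\Crit_k}Q_p$. Take a
smooth function $\chi:M\to[0,1]$ with compact support in $Q^k$, equal to $1$ on a
neighborhood $O$ of $\Crit_k$. Let $V$ be given by Lemma \ref{noreturn} for this $O$. For
$t\ge2R\ge0$ define
\[
\chi_{R,t}(b):=
\begin{cases}
\chi(\psi_Rg(b))&\text{if }\psi_rg(b)\in Q^k\text{ for all }r\in[R,t-R],\\
0&\text{otherwise.}
\end{cases}
\]
Take a smooth $\zeta:M\to[0,\beta]$ which vanishes on $\Crit_k$ and equals $\beta$ outside
$V$. If $\beta>0$ is small, then $w:=h_k+\zeta$ satisfies the hypothesis of Proposition
\ref{weighted}.

If the trajectory of $g(b)$ meets $V$ both during $[0,R]$ and during $[t-R,t]$, it lies in
$O$ in between, and so $\chi_{R,t}(b)=1$. Otherwise
$\int_0^t\zeta(\psi_rg(b))\,dr\ge\beta R$. Hence \eqref{density} and Proposition
\ref{weighted} give, with $C$ independent of $R$ and $t$,
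\begin{equation}\label{tail}
\int_B|\sigma_t^*\omega|\le C,\qquad
\int_B(1-\chi_{R,t})\,|\sigma_t^*\omega|\le Ce^{-\beta R}.
\end{equation}

\smallskip
\textbf{Step 2: the remaining trajectories.} For $p\in\Crit_k$ and $(z,b)\in\Sigma_p$, put
$\chi_R(z,b):=\chi(\psi_Rg(b))$ if
\begin{equation}\label{core}
\psi_{-R}(z)\in Q_p\cap\{x=0\}\quad\text{and}\quad\psi_Rg(b)\in Q_p\cap\{y=0\},
\end{equation}
and $\chi_R(z,b):=0$ otherwise. Then $\chi_R\to1$ pointwise on $\Sigma_p$ as
$R\to\infty$. We claim that for fixed $R$,
\begin{equation}\label{limit}
\lim_{t\to\infty}\int_B\chi_{R,t}\,\sigma_t^*\omega
=\sum_{p\in\Crit_k}\int_{\Sigma_p}\chi_R\,\omega ,
\end{equation}
and that the same holds for the densities $|\sigma_t^*\omega|$ and
$|\omega|_{\Sigma_p}|$.

Only points $b$ of the compact set $K\cap(\psi_Rg)^{-1}(\supp\chi)$ contribute to either
side. By a partition of unity on $B$, we may assume that $\omega$ is supported over a
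small neighborhood of a point $b_0$ of this set, with $\psi_Rg(b_0)\in Q_p$, say. If the
$y$-coordinate of $\psi_Rg(b_0)$ is not zero, then all nearby trajectories leave $Q_p$ in
bounded time by \eqref{c0}, and both sides vanish.

Otherwise take a graph chart for $\psi_Rg$ at $b_0$ and put $\tau:=t-2R$. In this chart
$\chi_{R,t}$ equals $\chi\circ G$ on $E_\tau$ and vanishes elsewhere. When $E_\tau$ is
parametrized by $D\times A$ as in Proposition \ref{incl}, the map $\sigma_t$ becomes
\[
(\eta,a)\longmapsto\bigl(\psi_R(x_\tau(\eta,a),\eta),\,(y_\tau(\eta,a),a)\bigr).
\]
As $t\to\infty$, it converges uniformly with its first derivatives to
$(\eta,a)\mapsto(\psi_R(0,\eta),(0,a))$. The limit parametrizes the part of $\Sigma_p$
over the chart on which \eqref{core} holds. Orient $U_p$ by $\eta$. Since
$\det\partial_\eta y_\tau>0$, the coordinates $(\eta,a)$ are positive on $E_\tau$ exactly
when $(y,a)$ is a positive chart of $B$. By the convention of Section \ref{sec.formula},
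this is also exactly when they are positive on $\Sigma_p$. The claim follows.

\smallskip
\textbf{Step 3: the limit $R\to\infty$.} The claim for densities, the first bound in
\eqref{tail} and Fatou's Lemma show that $\omega$ is integrable on $\Sigma_p$. Finitely
many test forms of the type considered dominate the volume element of $\Sigma_p$ over a
given compact subset of $B$, so this volume is finite. By dominated convergence, the right
hand side of \eqref{limit} tends to $\sum_p\int_{\Sigma_p}\omega$ as $R\to\infty$. By
\eqref{tail}, the integral on the left differs from $\int_B\sigma_t^*\omega$ by at most
$Ce^{-\beta R}$, uniformly in $t$. This proves (b), and with it Theorem \ref{main}.
\end{proof}

\begin{remark}
The proof also covers quasi-gradients, an extension anticipated in the introduction of
\cite{CP}. Suppose that a smooth vector field $X$ on $M$ has hyperbolic zeros, satisfies
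Smale's condition, and admits a smooth function $f$ with $Xf>0$ away from the zeros.
Choose a metric for which, at each zero, the stable and unstable subspaces of the
linearization $L$ are orthogonal and $\langle Lv,v\rangle$ is negative definite on the
first and positive definite on the second. Replace the Hessian everywhere by the quadratic
form $\langle\nabla_vX,v\rangle$. The sum $\Lambda_p$ of its positive eigenvalues is the
trace of $L$ on the unstable subspace, and all the arguments above hold unchanged.
\end{remark}

\end{document}
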